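\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Adjoint foliated structures with $\nu=0$]{Abundance for adjoint foliated structures of numerical dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
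\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notanddef}[thm]{Notation and Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove abundance for uniformly klt adjoint foliated structures of numerical dimension $0$, in every dimension and rank and without assuming algebraic integrability.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this article are defined over $\C$. An \emph{adjoint foliated structure} $(X,\cF,B,t)$ consists of a normal projective variety $X$, a foliation $\cF$, an effective $\R$-divisor $B$ and a number $t\in[0,1]$ such that
$$K=tK_{\cF}+(1-t)K_X+B$$
is $\R$-Cartier. Finite generation and abundance fail for $K_\cF$ itself (\cite{M}), and these structures were introduced to repair this (\cite{PS}, \cite{SS}, \cite{CHL}). Cascini, Han, Liu, Meng, Spicer, Svaldi and Xie proposed the following:

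\begin{conj}[{\cite[Conjecture 2.1]{CHL}}]\label{conj}
Let $(X,\cF,0,t)$ be a klt adjoint foliated structure such that $t<1$ and $K$ is pseudo-effective. Then it has a good minimal model. In particular $K$ is abundant.
\end{conj}

They prove this when $\cF$ is algebraically integrable and $K$ is big. For other foliations, the minimal model program for $K$ has been developed on surfaces (\cite{SS}, \cite{CZ}) and in corank one on threefolds (\cite{T}). We prove the abundance statement in the case $\nu(K)=0$, in every dimension and for every foliation:

\begin{thm}\label{main1}
Let $(X,\cF,B,t)$ be a uniformly klt adjoint foliated structure such that $t<1$ and $\nu(K)=0$. Then $K$ is $\R$-linearly equivalent to an effective divisor, so that $\kappa(K)=\nu(K)=0$. If $t$ and $B$ are rational, the equivalence is $\Q$-linear.
\end{thm}

For the term \emph{uniformly klt}, see Definition \ref{def-klt}. The condition holds for every $t<1$ when $B=0$, $X$ is klt and $\cF$ is log canonical. It is equivalent to klt whenever a foliated log resolution exists (Remark \ref{rem-klt}). We do not prove this equivalence in general, and we do not construct minimal models. Theorem \ref{main1} shows that any minimal model is good (Corollary \ref{good}). The proof also describes the Albanese map:

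\begin{thm}\label{main2}
In the situation of Theorem \ref{main1}, there are a smooth projective variety $Y$ birational to $X$ and an abelian variety $G$ acting on $Y$ such that the induced map $G\to\mathrm{Alb}(Y)$ is an isogeny. Hence the Albanese map of $Y$ becomes a product after this isogeny. If $t>0$, the action preserves the foliation.
\end{thm}

For $t=0$, Theorem \ref{main1} is due to Nakayama \cite{N}, and the splitting of the Albanese map of a klt Calabi--Yau pair is due to Ambro \cite{A}. Log canonical pairs with $\nu=0$ are treated in \cite{G}, \cite{CKP} and \cite{Ka2}. For $t=1$, abundance with $\nu=0$ or with $K\equiv0$ has been proved for surfaces (\cite{M}), in corank one (\cite{LPT}, \cite{CS}, \cite{DO}) and for algebraically integrable foliations (\cite{DLM}). The case $0<t<1$ does not reduce to the two ends, because $K$ can vanish through cancellation between a positive $K_\cF$ and a negative $K_X$.

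Our proof does not run a minimal model program. The main step shows that sections extend from the generic fiber of the Albanese map. An obstruction to extension gives a valuation, and generalized Wronskians show that its log discrepancy is not positive. The inequality used here is a valuative relative of the positivity theorems of \cite{BM} and \cite{CP}. We borrow uniform approximation by multiplier ideals from \cite{DEL} and the smoothing of seminorms from \cite[1.3.2]{BGR}. The passage from numerically flat direct images to local triviality follows Cao \cite{C} and Cao--H\"oring \cite{CH}.

The article is organized as follows. Section \ref{s2} concerns log discrepancies and the results we quote. In Section \ref{s3} we use the divisorial Zariski decomposition to put the problem on a smooth variety. Section \ref{s4} contains the extension theorem. In Section \ref{s5} we lift the translations of the Albanese variety to a birational model. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s6}.

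\begin{notanddef}
We write $\nu$ for Nakayama's numerical dimension $\kappa_\sigma$ (\cite[V, \S2]{N}), and $\kappa$ for the invariant Iitaka dimension. A \emph{divisor} has integer coefficients, and $\cO(D)$ is regarded as a sheaf of rational functions. A \emph{foliation} $\cG$ is a saturated subsheaf $T_\cG\subseteq T_X$ closed under the Lie bracket. A \emph{valuation} is a real valuation $w$ of $\C(X)$ that is trivial on $\C$. For an $\R$-Cartier divisor $D$, the number $w(D)$ is defined by local equations at the center of $w$. A class $\alpha\in N_1(X)_\R$ is \emph{movable} if it is non-negative on effective divisors. A vector bundle is \emph{numerically flat} if it is nef and $c_1\equiv0$.
\end{notanddef}

\section{Preliminaries}\label{s2}

\begin{defi}[Log discrepancy]\label{def-a}
Let $X$ be a smooth projective variety. For each foliation $\cG$ of rank $r$, fix a non-zero rational section $v_\cG$ of $\det T_\cG$ and put $K_\cG=-\dv(v_\cG)$. For non-zero rational functions $x=(x_1,\dots,x_r)$ and a valuation $w$, we set
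\begin{gather*}
J_\cG(x)=v_\cG(dx_1\wedge\dots\wedge dx_r),\\
a_\cG(w;x)=\sum_i w(x_i)-w(J_\cG(x))-w(K_\cG),\qquad a_\cG(w)=\sup_x a_\cG(w;x).
\end{gather*}
We use the subscript $X$ when $T_\cG=T_X$. In rank $0$ we put $K_\cG=0$ and $a_\cG=0$.
\end{defi}

Let $E$ be a prime divisor on a smooth birational model $Y$. The forms $dx/x$ generate $\Omega_Y(\log E)$ at the generic point of $E$. Hence
\begin{equation}\label{logord}
a_\cG(E)=-\ord_E^{\log}(v_\cG)-\ord_E(K_\cG),
\end{equation}
where $\ord^{\log}_E$ is the order of a tensor with respect to $T_Y(-\log E)$. Thus $a_\cG(E)$ is the usual discrepancy plus $\epsilon(E)$, where $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise.

\begin{defi}\label{def-klt}
Let $(X,\cF,B,t)$ be an adjoint foliated structure and $\pi:X'\to X$ a projective resolution. Write $tK_{\cF'}+(1-t)K_{X'}+B'=\pi^*K$ and put
$$a(w)=ta_{\cF'}(w)+(1-t)a_{X'}(w)-w(B').$$
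The structure is \emph{klt} if $a(E)>0$ for every prime divisor $E$ over $X$. It is \emph{uniformly klt} if there is $\delta>0$ such that $a(E)\geq\delta a_{X'}(E)$ for every $E$.
\end{defi}

\begin{rem}\label{rem-klt}
The functions $a_{X'}$ of two resolutions are bounded by multiples of each other on divisors, so the choice of $X'$ does not matter. If $(X,B_0)$ is klt, $(\cF,B_1)$ is log canonical and $B=(1-t)B_0+tB_1$ with $t<1$, then $a$ is at least $1-t$ times the log discrepancy of $(X,B_0)$. Such a structure is therefore uniformly klt.

Next suppose that $\Supp B'$ lies in a simple normal crossing divisor $E=\sum E_i$ and that $(\cF',E')$ is log canonical, where $E'=\sum\epsilon(E_i)E_i$. We have
$$a(w)=t\bigl(a_{\cF'}(w)-w(E')\bigr)+(1-t)\bigl(a_{X'}(w)-w(E)\bigr)+\sum a(E_i)w(E_i).$$
So in this case klt implies uniformly klt for $t<1$.
\end{rem}

We shall meet valuations that are not divisorial. To handle them we approximate by monomial valuations, as in \cite{JM}.

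\begin{lem}\label{real}
Let $X$ be a smooth projective variety, $\Delta$ an $\R$-divisor, and $a(w)=ta_\cF(w)+(1-t)a_X(w)-w(\Delta)$. Suppose that $a(E)\geq\delta a_X(E)$ for all $E$, with $\delta>0$. Then $a(w)>0$ for every non-trivial valuation $w$ with $a_X(w)<\infty$.
\end{lem}

\begin{proof}
Let $n=\dim X$. Take an effective divisor $Z$ with $w(Z)>0$, and let $c>0$ be its log canonical threshold. Given $\varepsilon>0$, choose $x=(x_1,\dots,x_n)$ with $a_X(w;x)>a_X(w)-\varepsilon$. Let $x_I$ run over the subtuples of length $\rk\cF$ with $J_\cF(x_I)\neq0$. Take a log resolution of $\Delta$, $Z$, $K_X$, $K_\cF$ and the divisors of $x_i$, $J_X(x)$ and $J_\cF(x_I)$. Let $E_i$ be the components of the resulting simple normal crossing divisor that contain the center of $w$. Testing $a_X(w)$ on local coordinates that include equations of the $E_i$, we get
$$\sum w(E_i)a_X(E_i)\leq a_X(w).$$

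Let $v$ be the monomial valuation along the $E_i$ with rational weights very close to $w(E_i)$. It is a multiple of a divisorial valuation, and
$$a_X(v)=\sum v(E_i)a_X(E_i)\leq a_X(w)+\varepsilon.$$
The numbers $v(\Delta)$, $v(Z)$, $a_X(v;x)$ and $a_\cF(v;x_I)$ are within $\varepsilon$ of their values for $w$. In particular $a_X(v)-a_X(v;x)\leq3\varepsilon$.

For a non-zero rational function $y$, write $dy/y=\sum c_i\,dx_i/x_i$. Let $x'$ be obtained from $x$ by replacing $x_i$ with $y$. Cramer's rule gives $v(c_i)=a_X(v;x)-a_X(v;x')\geq-3\varepsilon$. Hence
$$a_\cF(v)\leq\max_I a_\cF(v;x_I)+3n\varepsilon\leq a_\cF(w)+(3n+1)\varepsilon.$$
It follows that $a(w)\geq a(v)-(3n+2)\varepsilon\geq\delta c(w(Z)-\varepsilon)-(3n+2)\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\begin{thm}[\cite{GKP}]\label{slope}
Let $\alpha$ be a movable class on a smooth projective variety. Torsion-free sheaves have Harder--Narasimhan filtrations with respect to $\alpha$, and reflexive tensor products of $\alpha$-semistable sheaves are $\alpha$-semistable.
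\end{thm}

\begin{lem}\label{kollar}
Let $h:Y\to A$ be a morphism of smooth projective varieties, $q=\dim A$, and $\theta$ a very ample divisor on $A$. Let $L\equiv M+\Gamma$ be a divisor on $Y$, where $M$ is a semi-ample $\Q$-divisor and $\Gamma$ is a simple normal crossing $\Q$-divisor with coefficients in $[0,1)$. Then $h_*\cO(K_Y+L)\otimes\cO((q+1)\theta)$ is globally generated.
\end{lem}

\begin{proof}
Koll\'ar's vanishing theorem \cite[Theorem 10.19]{Ko} shows that this sheaf is $0$-regular with respect to $\theta$.
\end{proof}

\begin{thm}\label{flat}
Let $\theta$ be an ample divisor on a smooth projective variety of dimension $q$.
\begin{itemize}
\item[(1)] A $\theta$-semistable reflexive sheaf with $c_1\equiv0$ and $c_2\cdot\theta^{q-2}=0$ is a numerically flat vector bundle.
\item[(2)] Numerically flat bundles carry flat connections that are compatible with tensor products and with all morphisms.
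\item[(3)] A saturated subsheaf of non-negative degree in a numerically flat bundle is a numerically flat subbundle.
\end{itemize}
\end{thm}

\begin{proof}
For (1) and (2), see \cite[Theorem 2, Corollary 3.10 and the remarks following it]{S}. In (3), the determinant of the quotient is pseudo-effective of non-positive degree, hence numerically trivial. Now apply \cite[Proposition 1.16 and Lemma 1.20]{DPS}.
\end{proof}

\begin{lem}\label{criterion}
Let $A$ be an abelian variety, $\theta$ a very ample divisor, and $\cV$ a reflexive sheaf with $c_1(\cV)\equiv0$. Suppose that there is $c>0$ such that $[l]^*\cV\otimes\cO(c\theta)$ is generically generated by global sections for every $l\geq1$. Then $\cV$ is a numerically flat vector bundle.
\end{lem}

\begin{proof}
Recall that $[l]^*\theta\equiv l^2\theta$. If $q=\dim A=1$, the bundles in the statement are nef, and so is $\cV$. Let $q\geq2$, and let $\Sigma$ be a surface cut out by $q-2$ very general members of $|\theta|$. Then $\cV$ is locally free along $\Sigma$, and $[l]^*\cV\otimes\cO(c\theta)$ is generically generated on the smooth connected surface $[l]^{-1}\Sigma$ for every $l$.

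Suppose that $\cV$ has a quotient of negative degree on the normalization of a curve $C\subset\Sigma$. For $l\gg0$, the same holds for $[l]^*\cV\otimes\cO(c\theta)$ on every component of $[l]^{-1}C$. So the determinant of $\rk\cV$ generically independent sections on $[l]^{-1}\Sigma$ vanishes along $[l]^{-1}C$. Taking degrees gives
$$l^{2q-2}\,\theta\cdot C\leq c\rk\cV\cdot l^{2q-4}\,\theta^2\cdot\Sigma,$$
which fails for large $l$. Thus $\cV|_\Sigma$ is numerically flat. Hence $\cV$ is semistable with $c_2\cdot\theta^{q-2}=0$, and Theorem \ref{flat} (1) applies.
\end{proof}

\section{Divisorial Zariski decomposition}\label{s3}

For a pseudo-effective $\R$-divisor $D$ on a smooth projective variety, let $N(D)=\sum\sigma_\Gamma(D)\Gamma$ be the negative part of its divisorial Zariski decomposition (\cite[III, \S1]{N}). It depends only on the numerical class of $D$, and $D'\geq N(D)$ whenever $D\equiv D'\geq0$.

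\begin{prop}[{\cite[V, 2.7; III, 1.8, 1.9 and 5.14]{N}}]\label{nak}
\leavevmode
\begin{itemize}
\item[(1)] $\nu(D)=0$ if and only if $D\equiv N(D)$.
\item[(2)] If $\sigma_{\Gamma_i}(D)>0$ and $c_i\geq-\sigma_{\Gamma_i}(D)$ for all $i$, then $\sigma_{\Gamma_i}(D+\sum c_j\Gamma_j)=\sigma_{\Gamma_i}(D)+c_i$.
\item[(3)] If $D$ is a pullback under a birational morphism and $E\geq0$ is exceptional, then $N(D+E)=N(D)+E$.
\end{itemize}
\end{prop}

\begin{lem}\label{rigid}
Let $S$ be a reduced divisor on a smooth projective variety $X$ with $N(S)=S$, and put $U=X\setminus S$. Let $D$ be a divisor on $X$.
\begin{itemize}
\item[(1)] If $Z\geq0$ is numerically equivalent to an $\R$-divisor $S'$ supported on $S$, then $Z=S'$. No non-zero nef effective divisor is supported on $S$.
\item[(2)] $H^0(U,D)$ has finite dimension, and $H^0(U,\cO_U)=\C$.
\item[(3)] If the divisor $Z\geq0$ is not supported on $S$, there is $C>0$ such that $H^0(U,mD-lZ)=0$ whenever $l>Cm>0$.
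\end{itemize}
\end{lem}

\begin{proof}
By Proposition \ref{nak} (2), every effective $\R$-divisor supported on $S$ is its own negative part. For $b\gg0$ we get $Z+bS\geq N(S'+bS)=S'+bS$. This gives (1), and hence $H^0(U,\cO_U)=\C$.

Take an ample divisor $H\geq D$ and an integer $b$ with $S\subseteq\Supp N(H+bS)$. Then $N(H+b'S)\geq(b'-b)S$ for all $b'\geq b$. Therefore $H^0(U,mD)\subseteq H^0(X,m(H+bS))$ for all $m>0$. This proves (2). A non-zero section of $m(H+bS)$ vanishes to order $O(m)$ along a component of $Z$ outside $S$, and (3) follows.
\end{proof}

From now on we work in the following situation.

\begin{setting}\label{set}
$X$ is a smooth projective variety, $\cF$ is a foliation and $0\leq t<1$. The divisor $S$ is reduced with $N(S)=S$, and $U=X\setminus S$. The $\R$-divisor $\Delta$ is effective on $U$, and
$$tK_\cF+(1-t)K_X+\Delta\equiv0.$$
The function $a(w)=ta_\cF(w)+(1-t)a_X(w)-w(\Delta)$ satisfies $a(E)\geq\delta a_X(E)$ for some $\delta>0$ and all $E$.

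We denote the Albanese map by $f:X\to A$ and put $q=\dim A$. If $q>0$, we fix a very ample effective divisor $\theta$ on $A$ not containing $f(X)$, and put $T=f^*\theta$. We also fix a very ample effective divisor $H$ on $X$, and a positive multiple $H_1$ of $H$ such that $H_1-K_X-(q+1)T$ is ample.
\end{setting}

\begin{rem}\label{reduce}
Let $(X,\cF,B,t)$ be as in Theorem \ref{main1}, and use the notation of Definition \ref{def-klt}. Put $N'=N(\pi^*K)$ and $\Delta=B'-N'$. Let $S$ be the union of $\Supp N'$ and the $\pi$-exceptional divisors. By Proposition \ref{nak}, we obtain Setting \ref{set} on $X'$. Note that subtracting $N'$ only increases log discrepancies.
\end{rem}

\section{Wronskians and extension from the generic fiber}\label{s4}

In this section and the next, we work in Setting \ref{set} with $q>0$. Let $k$ be the algebraic closure of $\C(f(X))$ in $\C(X)$. A prime divisor over $X$ is \emph{horizontal} if its valuation is trivial on $k$, and \emph{vertical} otherwise.

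\begin{defi}
For a divisor $D$, let $\cA_D$ be the $k$-vector space of rational functions $s$ with $\dv(s)+D\geq0$ along every horizontal prime divisor of $U$. Let $\cR_D\subseteq\cA_D$ be the $k$-span of $H^0(U,D)$. A \emph{pair} is $u=(s,D)$ with $s\in\cA_D$. We multiply pairs by $(s,D)(s',D')=(ss',D+D')$, and we add pairs having the same $D$. Put
$$\lambda(s,D)=\sup\{\,l/m\mid m>0,\ l\in\mathbb Z,\ s^m\in\cR_{mD-lT}\,\}.$$
The pair is \emph{big} if $s\neq0$ and $s^m\in\cA_{mD-H}$ for some $m>0$.
\end{defi}

We have $\lambda>-\infty$ because $\theta$ is ample. For $s\neq0$ we have $\lambda(s,D)<\infty$ by Lemma \ref{rigid}. Moreover $\lambda(s,D+T)=\lambda(s,D)+1$, and $\lambda(s,D)\geq0$ for $s\in\cR_D$. The function $\beta=\lambda$ satisfies
\begin{equation}\label{norm}
\begin{gathered}
\beta(uu')\geq\beta(u)+\beta(u'),\qquad\beta(u^m)=m\beta(u),\\
\beta(u+u')\geq\min\{\beta(u),\beta(u')\},
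\end{gathered}
\end{equation}
the last by the binomial theorem. The next lemma removes the power $m$ at a fixed cost.

\begin{lem}\label{defect}
If $\lambda(s,D)>0$, then $s\in\cR_{D+H_1}$.
\end{lem}

\begin{proof}
We may assume that $s\neq0$. Choose $m$ with $s^m\in\cR_{mD}$. On a log resolution $\pi:Y\to X$, write $m\pi^*D=M+\Phi$, where $\cO(M)$ is generated by $H^0(U,mD)$ and $\Phi$ has simple normal crossing support. Then $\Phi\geq0$ over $U$, and $\dv(s)+\pi^*D\geq\Phi/m$ along horizontal divisors. So $s$ lies in the generic fiber of
$$(f\pi)_*\cO\bigl(K_{Y/X}+\pi^*(D+H_1)-\lfloor\Phi/m\rfloor\bigr).$$
This sheaf is globally generated by Lemma \ref{kollar} and the choice of $H_1$. Its global sections lie in $H^0(U,D+H_1)$.
\end{proof}

Let $\cG$ be a foliation of rank $r>0$ and let $p\geq1$. On the regular locus of $\cG$, let $\cP^p_\cG(D)$ be the bundle of $p$-jets along the leaves of sections of $\cO(D)$. It is filtered with quotients $\Sym^iT_\cG^*\otimes\cO(D)$, $0\leq i\leq p$. Thus it has rank $\rho$ and determinant $\cO(\rho D+eK_\cG)$, where
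$$\rho=\binom{r+p}{r},\qquad e=\frac{p\rho}{r+1}.$$
The \emph{Wronskian} $W(s_1,\dots,s_\rho)$ of rational functions $s_j$ is the determinant of their jets. Explicitly, choose $x$ with $J_\cG(x)\neq0$, and let $\partial_1,\dots,\partial_r$ be the commuting rational vector fields in $T_\cG$ dual to the $dx_i$. Then
$$W(s_1,\dots,s_\rho)=J_\cG(x)^e\det\bigl(\partial^Is_j/I!\bigr)_{|I|\leq p,\ j}.$$
We use the two identities
\begin{equation}\label{wr}
W(gs_1,\dots,gs_\rho)=g^\rho\,W(s_1,\dots,s_\rho),\qquad W\bigl((x^I)_{|I|\leq p}\bigr)=\pm J_\cG(x)^e.
\end{equation}

\begin{lem}\label{wronskian}
For all $\cG$, $p$, $D$ and $s_1,\dots,s_\rho\in\cA_D$, the function $\beta=\lambda$ satisfies
\begin{equation}\label{star}
\beta\bigl(W(s_1,\dots,s_\rho),\ \rho(D+H_1)+eK_\cG\bigr)\geq\sum_j\beta(s_j,D)-(q+2)\rho.
\end{equation}
\end{lem}

\begin{proof}
We may assume that all $s_j\neq0$. Choose integers $l_j$ with $\lambda(s_j,D)-1\leq l_j<\lambda(s_j,D)$. By Lemma \ref{defect}, $s_j$ is a sum of products $gs'$ with $g\in k$ and $s'\in H^0(U,D+H_1-l_jT)$.

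Since $\Omega_A$ is trivial, the bundle $\cP^p_A(l_j\theta)\otimes\cO((q+1-l_j)\theta)$ on $A$ is a successive extension of copies of $\cO((q+1)\theta)$. It is therefore $0$-regular and globally generated, whatever $p$ and $l_j$ are. The map $\Omega_A\otimes k\to\Omega_{k/\C}$ is surjective. So the $p$-jet of $g$ is a $k$-linear combination of pullbacks of global sections of this bundle. Multiplying by the jet of $s'$, we see that the $p$-jet of $s_j$ is a $k$-linear combination of sections of
$$\cP^p_\cG(D+H_1)\otimes\cO((q+1-l_j)T)$$
over the regular locus of $\cG$ in $U$. The complement of this locus in $U$ has codimension at least $2$. Taking determinants, we get $W(s_1,\dots,s_\rho)\in\cR_{D'}$ with
$$D'=\rho(D+H_1)+eK_\cG+\Bigl((q+1)\rho-\sum l_j\Bigr)T.$$
This gives \eqref{star}.
\end{proof}

The error in \eqref{star} is proportional to $\rho$, while $K_\cG$ occurs with the coefficient $e$, and $e/\rho\to\infty$ as $p\to\infty$. This is why we use jets of high order.

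\begin{defi}
Let $\cC$ be the set of movable classes $\alpha$ such that $\alpha\cdot T=1$, $\alpha\cdot S=0$, $\alpha\cdot K_X=0$, and $T_X$ is $\alpha$-semistable. For a $\Q$-divisor $D$, put $\mu(D)=\inf_{\alpha\in\cC}\alpha\cdot D$.
\end{defi}

\begin{thm}\label{extension}
The set $\cC$ is not empty, and $\lambda(s,D)=\mu(D)$ for every big pair $(s,D)$.
\end{thm}

\begin{proof}
Let $u_0=(s_0,D_0)$ be a big pair; the pair $(1,H)$ is one example. If $\cR_{mD_0-lT}\neq0$, then $m\,\alpha\cdot D_0\geq l$ for all $\alpha\in\cC$. Hence $\lambda(u_0)\leq\mu(D_0)$. It remains to find $\alpha\in\cC$ with $\alpha\cdot D_0=\lambda(u_0)$.

\begin{cl}\label{cl1}
There is a function $\beta\geq\lambda$ on pairs, with values in $\R\cup\{\infty\}$, which satisfies \eqref{norm}, \eqref{star}, $\beta(1,0)=0$, $\beta(u_0)=\lambda(u_0)$ and $\beta(uu')=\beta(u)+\beta(u')$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl1}]
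Suppose that $\beta\geq\lambda$ satisfies \eqref{norm} and \eqref{star}, and that $\beta(u)<\infty$. Put
$$\beta_u(u')=\lim_{j\to\infty}\bigl(\beta(u^ju')-j\beta(u)\bigr).$$
The sequence is non-decreasing, so $\beta_u\geq\beta$. The function $\beta_u$ satisfies \eqref{norm}, and it satisfies \eqref{star} by the first identity in \eqref{wr}. Moreover $\beta_u(1,0)=0$ and $\beta_u(uu')=\beta(u)+\beta_u(u')$.

Consider the functions $\beta\geq\lambda$ that satisfy \eqref{norm}, \eqref{star}, $\beta(1,0)=0$, and $\beta(u_0u')=\lambda(u_0)+\beta(u')$ for all $u'$. This set contains $\lambda_{u_0}$. It is closed under suprema of chains and under $\beta\mapsto\beta_u$. A maximal element has $\beta=\beta_u$ whenever $\beta(u)<\infty$, so it is additive on products.
\end{proof}

\begin{cl}\label{cl2}
We have $\beta(s,D)<\infty$ for $s\neq0$.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl2}]
A power of $u_0$ is divisible by $(1,H)$, so $\beta(1,H)<\infty$. Hence the functions $g$ with $\beta(g,jH)=\infty$ for $j\gg0$ form a prime ideal $\mathfrak p$ of $\cO(X\setminus H)$. Every non-zero pair divides a pair $(g,jH)$ with $0\neq g\in H^0(X,jH)$. So it suffices to show that $\mathfrak p=0$.

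Otherwise, take a smooth point $y$ of $V(\mathfrak p)$ and $x_1,\dots,x_n\in\cO(X\setminus H)$ whose differentials form a basis at $y$, with $x_1\in\mathfrak p$. Apply \eqref{star} to $1,x_1,\dots,x_n$ with $T_\cG=T_X$ and $p=1$. We get $\beta(J_X(x),K_X+jH)=\infty$ for $j\gg0$. Take a section $g$ of $jH-K_X$ that does not vanish at $y$. Then $gJ_X(x)\in\mathfrak p$ does not vanish at $y$, which is absurd.
\end{proof}

Every element $(s,D)$ of $\C(X)^\times\times\mathrm{Div}(X)$ is a quotient of two pairs, and $\beta$ extends additively to this group. Then $w(s)=\beta(s,0)$ is a valuation, and
$$\beta(s,D)=w(\dv(s)+D)+\alpha(D),\qquad\text{where }\alpha(D)=\beta(1,D)-w(D).$$
Recall that $\beta(s,D)\geq0$ for $s\in H^0(U,D)$. If $D$ is very ample, a member of $|D|$ avoiding the center of $w$ shows that $\alpha(D)\geq0$. Thus $\alpha$ is non-negative on ample divisors, and so it defines a class in $N_1(X)_\R$. For $Z\geq0$ we have $w(Z)+\alpha\cdot Z\geq0$. Equality holds if $Z$ is supported on $S$, because then $1\in H^0(U,-Z)$. Therefore $\alpha\cdot\Delta\geq-w(\Delta)$.

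Let $\cG$ be a foliation of positive rank, and let $J_\cG(x)\neq0$. Apply \eqref{star} to the monomials $x^I$, $|I|\leq p$, which lie in $\cA_D$ for some $D$. We have $\sum_Iw(x^I)=e\sum_iw(x_i)$. By \eqref{wr}, the terms involving $D$ cancel and
$$e\,a_\cG(w;x)\leq e\,\alpha\cdot K_\cG+\rho\bigl(\beta(1,H_1)+q+2\bigr).$$
Dividing by $e$ and letting $p\to\infty$, we obtain
\begin{equation}\label{key}
a_\cG(w)\leq\alpha\cdot K_\cG\qquad\text{for every foliation }\cG.
\end{equation}
In particular $a_X(w)<\infty$ and
$$a(w)\leq\alpha\cdot\bigl(tK_\cF+(1-t)K_X+\Delta\bigr)=0.$$
By Lemma \ref{real}, $w$ is trivial.

Hence $\beta(s,D)=\alpha\cdot D$ for $s\neq0$. The class $\alpha$ is movable, $\alpha\cdot S=0$, and $\alpha\cdot D_0=\lambda(u_0)$. From $\lambda(1,\pm T)\geq\pm1$ we get $\alpha\cdot T=1$. By \eqref{key}, $\alpha\cdot K_\cG\geq0$ for every $\cG$. Since $\alpha\cdot\Delta\geq0$ and $t<1$, this forces $\alpha\cdot K_X=0$.

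Finally, suppose that $T_X$ is not $\alpha$-semistable. Its maximal destabilizing subsheaf has positive slope, so it is closed under the bracket by Theorem \ref{slope}. It is then a foliation $\cG$ with $\alpha\cdot K_\cG<0$, which is impossible. Thus $\alpha\in\cC$.
\end{proof}

\section{The Albanese map in the case $\nu=0$}\label{s5}

\begin{lem}\label{vertical}
Let $Z\geq0$ be a vertical divisor with $\alpha\cdot Z=0$ for all $\alpha\in\cC$. Then $Z$ is supported on $S$.
\end{lem}

\begin{proof}
For every $j$ the pair $(1,H-jZ)$ is big. By Theorem \ref{extension}, $\lambda(1,H-jZ)=\mu(H)>0$. So $H^0(U,m(H-jZ))\neq0$ for some $m>0$ depending on $j$. Now apply Lemma \ref{rigid} (3).
\end{proof}

\begin{prop}\label{onto}
The map $f$ is surjective with connected fibers. The zero divisor of the pullback of a volume form of $A$ is supported on $S$. In particular, $S$ contains every prime divisor whose image in $A$ has codimension at least $2$.
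\end{prop}

\begin{proof}
Let $d=\dim f(X)$, and let $\omega\neq0$ be the pullback of a holomorphic $d$-form on $A$. Its zero divisor $Z$ is vertical, and $\cO(Z)\subseteq\Omega^d_X$. By Theorem \ref{slope}, $\alpha\cdot Z=0$ for all $\alpha\in\cC$. So $Z$ is supported on $S$.

Let $W$ be a smooth projective model of $k$. A pluricanonical form on $W$ pulls back to $g\omega^{\otimes m}$ with $\dv(g)+mZ\geq0$, and then $g$ is constant. Hence $\kappa(W)=0$. The generically finite map $W\to A$ is the Albanese map of $W$. By \cite[Theorem 1]{Ka1}, it is surjective with connected fibers. Thus $k=\C(A)$ and $d=q$.
\end{proof}

For a non-zero torsion-free coherent sheaf $\cE$ on $A$, put $\eta(\cE)=c_1(\cE)/\rk\cE$. We write $f_*\cO_U(D)$ for the direct image from $U$. Its generic fiber is $\cA_D$.

\begin{lem}\label{upper}
If $\cE\subseteq f_*\cO_U(D)$ is a non-zero coherent subsheaf, then $\mu(D-f^*\eta(\cE))\geq0$.
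\end{lem}

\begin{proof}
Let $\cG$ be the foliation by the fibers of $f$, and let $\alpha\in\cC$. By Proposition \ref{onto}, $K_X-K_\cG$ is equivalent to a divisor supported on $S$. So $T_\cG\subseteq T_X$ has degree $0$ and is $\alpha$-semistable.

The field of constants of $\cG$ is $k$. Hence taking jets gives a linear map $f^*\cE\to\cP^p_\cG(D)$, which is generically injective for $p\gg0$. By Proposition \ref{onto}, it is a map of vector bundles on $U$ outside a subset of codimension at least $2$. Take its determinant, and then the leading term for the filtration of $\cP^p_\cG(D)$. For some $i,b\geq0$, we obtain a non-zero section of
$$\bigl((T_\cG^*)^{\otimes i}\bigr)^{**}\otimes\cO(\rk\cE\cdot D+bS)\otimes f^*(\det\cE)^{-1}.$$
The first factor is $\alpha$-semistable of slope $0$. So $\alpha\cdot(D-f^*\eta(\cE))\geq0$.
\end{proof}

We now construct a sheaf for which this bound is sharp. First, each $\cA_D$ has finite dimension over $k$. Indeed, for $0\neq s\in\cA_D$ the pair $(s,D+H)$ is big. So $\cA_D\subseteq\cR_{D+H+H_1-lT}$ for an integer $l<\mu(D+H)$, by Theorem \ref{extension} and Lemma \ref{defect}.

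Let $L$ be a positive multiple of $H$, and let $\mathfrak d\subseteq\cA_{mL}$ be a non-zero finite-dimensional $\C$-subspace. Let $V(\mathfrak d,m)\subseteq\cA_{K_X+L}$ be the $k$-space of rational functions $s$ such that
$$\ord_E(s)+\ord_E(K_X)+a_X(E)>\frac1m\min_{s'\in\mathfrak d}\ord_E(s')$$
for every horizontal $E$ over $X$. These are the sections of $K_X+L$ on the generic fiber that lie in the multiplier ideal of $\frac1m\mathfrak d$, with poles allowed along $S$. As usual, it is enough to test the divisors on one log resolution.

We have $V(\mathfrak d^j,jm)=V(\mathfrak d,m)$, and $V$ increases with $\mathfrak d$. So these spaces form a directed family, which has a largest member $V_L$. Since the inequalities are strict, $V(\mathfrak d,m)\subseteq V(\mathfrak d^j,jm+1)$ for $j\gg0$. Hence we can write $V_L=V(\mathfrak d,m)$ in such a way that $(s',mL)$ is big for every non-zero $s'\in\mathfrak d$. The choice $\mathfrak d=H^0(X,L)$ shows that $V_L\supseteq H^0(X,K_X+L)$.

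Let $\cE_L\subseteq f_*\cO_U(K_X+L)$ be the subsheaf of sections that lie in $V_L$. We only consider $L$ for which $K_X+L$ is very ample.

\begin{lem}\label{lower}
The sheaf $\cE_L$ is coherent and reflexive. Let $\xi$ be a $\Q$-divisor on $A$ with $\mu(L-f^*\xi)\geq0$. If $\Xi\equiv l^2\xi$ is a divisor, with $l\geq1$, then
$$[l]^*\cE_L\otimes\cO(-\Xi+(q+2)\theta)$$
is generically generated by global sections. In particular $\eta(\cE_L)-\xi$ is nef.
\end{lem}

\begin{proof}
The coherent sheaves $\cE_L\cap f_*\cO_X(K_X+L+bS)$ increase with $b$. For large $b$ they agree outside the image of the vertical part of $S$. For each prime divisor $Z$ on $A$, Lemmas \ref{rigid} (1) and \ref{vertical} give $\alpha\in\cC$ with $\alpha\cdot f^*Z>0$. So Lemma \ref{upper} bounds the growth of their determinants along $Z$, and they stabilize in codimension one. By the last statement of Proposition \ref{onto}, $\cE_L$ is the reflexive hull of one of them.

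Put $\xi'=\xi-\theta/l^2$, so that $\mu(L-f^*\xi')>0$. Write $V_L=V(\mathfrak d,m)$ as above. By Theorem \ref{extension}, for sufficiently divisible $j$ the $j$-th powers of a basis of $\mathfrak d$ lie in the $k$-span of
$$\mathfrak d'=H^0(U,m'(L-f^*\xi')),\qquad m'=jm.$$
Hence $V(\mathfrak d',m')=V_L$. On a log resolution $\pi:Y\to X$, write $m'\pi^*(L-f^*\xi')=M+\Phi$ with $\cO(M)$ generated by $\mathfrak d'$. Then $\Phi\geq0$ over $U$, and
$$\cE'=(f\pi)_*\cO\bigl(K_Y+\pi^*L-\lfloor\Phi/m'\rfloor\bigr)$$
is a subsheaf of $\cE_L$ with generic fiber $V_L$. Moreover
$$\pi^*L-\lfloor\Phi/m'\rfloor=M/m'+\{\Phi/m'\}+\pi^*f^*\xi'.$$
Make the \'etale base change $[l]:A\to A$, and note that $[l]^*\xi'\equiv\Xi-\theta$. Lemma \ref{kollar} shows that $[l]^*\cE'\otimes\cO(-\Xi+(q+2)\theta)$ is globally generated.

Effective divisors on $A$ are nef. Taking determinants, we see that $l^2(\eta(\cE_L)-\xi)+(q+2)\theta$ is nef for all sufficiently divisible $l$. The last statement follows.
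\end{proof}

\begin{thm}\label{homogeneous}
There is a smooth projective variety $Y$ containing $U$ as a dense open subset such that the natural homomorphism $\Aut^0(Y)\to\mathrm{Alb}(Y)=A$ is surjective.
\end{thm}

\begin{proof}
Put $\eta_L=\eta(\cE_L)$. Since $K_X$ vanishes on $\cC$, Lemma \ref{upper} gives $\mu(L-f^*\eta_L)\geq0$. Apply Lemma \ref{lower} to $L$ and to $jL$. It shows that both $\eta_{jL}-j\eta_L$ and its negative are nef, so $\eta_{jL}\equiv j\eta_L$. After replacing $L$ by a multiple, $\eta_L$ is the class of a divisor $\eta$. By Lemmas \ref{lower} and \ref{criterion},
$$\cV=\cE_L\otimes\cO(-\eta)$$
is a numerically flat vector bundle.

Let $\cI_j$ be the image of $\Sym^j\cE_L\to f_*\cO_U(j(K_X+L))$. Lemma \ref{upper} gives $\mu(L-f^*\eta(\cI_j)/j)\geq0$. So $j\eta-\eta(\cI_j)$ is nef by Lemma \ref{lower}. Thus the kernel of $\Sym^j\cV\to\cI_j\otimes\cO(-j\eta)$ is saturated and has non-negative degree. By Theorem \ref{flat}, it is a subbundle preserved by the flat connection.

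Consider $X^\flat=\mathrm{Proj}_A\bigoplus_j\cI_j\subseteq\mathbb P(\cV)$. Its equations are flat. Therefore $X^\flat=(Z\times\C^q)/\pi_1(A)$ for a fiber $Z$, where $\pi_1(A)$ acts diagonally. The translations of $\C^q$ descend to $X^\flat$, so every translation of $A$ lifts to $\Aut^0(X^\flat)$.

The sections of $\cE_L$ are regular on $U$ and include the very ample system $|K_X+L|$. Hence $U\to X^\flat$ is an open immersion. We take for $Y$ an equivariant resolution of $X^\flat$ that is an isomorphism over the smooth locus.
\end{proof}

\section{Abundance theorem in the case $\nu=0$}\label{s6}

\begin{thm}\label{torsion}
In Setting \ref{set}, we have $tK_\cF+(1-t)K_X+\Delta\sim_\R0$. The equivalence is $\Q$-linear if $t$ and $\Delta$ are rational. Moreover, the conclusion of Theorem \ref{main2} holds for $X$ and $\cF$.
\end{thm}

\begin{proof}
Everything is clear if $q=0$, so let $q>0$. If $t=0$, we replace $(\cF,t)$ by $(T_X,\frac12)$.

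The pairs $(t',\Delta')$ with $\Supp\Delta'\subseteq\Supp\Delta$ and $t'K_\cF+(1-t')K_X+\Delta'\equiv0$ form an affine space defined over $\Q$. As in the reduction to rational boundaries in \cite[Section 6]{G}, we write $(t,\Delta)=\sum c_i(t_i,\Delta_i)$ as a convex combination of nearby rational points. If $(t,\Delta)$ is rational, we use only this point. We have $0<t_i<1$, and $\Delta_i\geq0$ on $U$. The corresponding log discrepancy functions satisfy $a(E)=\sum c_ia_i(E)$. For sufficiently divisible $m$,
$$\cO\bigl(m(t_iK_\cF+(1-t_i)K_X+\Delta_i)\bigr)\simeq f^*P_i,\qquad P_i\in\Pic^0(A).$$
We have to show that each $P_i$ is torsion. Under this isomorphism, $v_\cF^{\otimes mt_i}\otimes v_X^{\otimes m(1-t_i)}$ becomes a rational section $\tau_i$ of
$$\mathcal W_i\otimes f^*P_i,\qquad\mathcal W_i=\Bigl(\bigwedge\nolimits^{\rk\cF}T_X\Bigr)^{\otimes mt_i}\otimes(\det T_X)^{\otimes m(1-t_i)}.$$
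Its divisor is $m\Delta_i$, so it is regular on $U$. By \eqref{logord},
\begin{equation}\label{tensor}
\ord^{\log}_E(\tau_i)=-m\,a_i(E)\qquad\text{for every $E$ over $X$.}
\end{equation}

Take $Y$ as in Theorem \ref{homogeneous}. We keep the notation $f$ and $\mathcal W_i$ for the Albanese map and the tensor bundles of $Y$. By Rosenlicht's decomposition (\cite{R}, \cite{Br}), $\Aut^0(Y)$ is the product of a connected linear subgroup and a connected commutative subgroup $G$ with $\cO(G)=\C$. Thus $G\to A$ is surjective, and every homomorphism from $G$ to a linear group is trivial.

\begin{cl}\label{cl3}
The group $G$ preserves the line $\C\tau_i$, and the pullback of $P_i$ to $G$ is trivial.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl3}]
Let $Z\subseteq Y\setminus U$ be a prime divisor and let $g\in G$. The class of $gZ-Z$ lies in $f^*\Pic^0(A)$. Hence the closure of $gZ\cap U$ in $X$ is numerically equivalent to a divisor supported on $S$. By Lemma \ref{rigid} (1), it is empty. Since $G$ is connected, $gZ=Z$. So $\tau_i$ lies in
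$$H^0\bigl(Y,\mathcal W_i\otimes f^*P_i\otimes\cO(Z')\bigr)$$
for some $G$-invariant divisor $Z'$.

The complement $P_i^\times$ of the zero section of $P_i$ is an algebraic group, an extension of $A$ by $\mathbb G_m$. The group $\widetilde G=G\times_AP_i^\times$ acts on the above finite-dimensional space, and $\mathbb G_m$ acts by scalars of weight one. The induced homomorphism from $G$ to the projective linear group is trivial. So $\widetilde G$ acts on $\C\tau_i$ by a character. This character splits the extension $\widetilde G\to G$, and the claim follows.
\end{proof}

In particular $G$ preserves $\cF$.

\begin{cl}\label{cl4}
$G$ is an abelian variety.
\end{cl}

\begin{proof}[Proof of Claim \ref{cl4}]
Otherwise $G$ contains a subgroup $\Lambda$ isomorphic to $\mathbb G_m$ or $\mathbb G_a$, and $\Lambda$ acts trivially on $A$. By \cite{R}, $Y$ is equivariantly birational to $\mathbb P^1\times Y_0$, where $\Lambda$ acts in the standard way on the coordinate $x$ of $\mathbb P^1$. The divisors $E_0=\{x=0\}$ and $E_\infty=\{x=\infty\}$ are horizontal. We trivialize $P_i$ at the generic point of $A$, so that $\tau_i$ becomes a rational tensor. It is semi-invariant under $\Lambda$.

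Let $\Lambda=\mathbb G_m$. Use the invariant frame consisting of $x\partial_x$ and a rational frame of $T_{Y_0}$. All coefficients of $\tau_i$ lie in $x^{l_i}\C(Y_0)$ for one integer $l_i$. By \eqref{tensor}, $a_i(E_0)+a_i(E_\infty)=0$. Hence $a(E_0)+a(E_\infty)=0$.

Let $\Lambda=\mathbb G_a$. Use $\partial_x$ in place of $x\partial_x$. Now $\tau_i$ is invariant, so its coefficients lie in $\C(Y_0)$. The field $\partial_x$ is regular and logarithmic along $E_\infty$. By \eqref{tensor}, $a_i(E_\infty)\leq0$. Hence $a(E_\infty)\leq0$.

Both cases contradict the positivity of $a$.
\end{proof}

Since $G\to A$ is a surjection of abelian varieties, $\Pic^0(A)\to\Pic^0(G)$ has finite kernel. By Claim \ref{cl3}, each $P_i$ is torsion. This proves the first two statements.

Finally, replace $G$ by an abelian subvariety that maps to $A$ by an isogeny. The action gives an isomorphism $G\times f^{-1}(0)\simeq G\times_AY$.
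\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Apply Theorem \ref{torsion} to the data of Remark \ref{reduce}. This gives Theorem \ref{main2} and $\pi^*K\sim_\R N'$. Hence $K\sim_\R\pi_*N'\geq0$ and $0\leq\kappa(K)\leq\nu(K)=0$.

Suppose that $t$ and $B$ are rational. The components of $N'$ are numerically independent by Lemma \ref{rigid} (1). So $N'\equiv\pi^*K$ is a $\Q$-divisor, and the equivalence is $\Q$-linear.
\end{proof}

\begin{cor}\label{good}
In the situation of Theorem \ref{main1}, let $\varphi:X\dashrightarrow X_m$ be a minimal model. Then $\varphi_*K\sim_\R0$. In particular, $K\equiv0$ implies $K\sim_\R0$.
\end{cor}

\begin{proof}
The divisor $\varphi_*K$ is nef with $\nu=0$, so it is numerically trivial. By Theorem \ref{main1}, it is $\R$-linearly equivalent to an effective divisor, which must be zero.
\end{proof}

\end{document}
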